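\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathtt{OPT}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tp}{top}

\title{The Optimal Trade-off between Passes and Approximation for Streaming Submodular Maximization under a $k$-Set System Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haba, Kazemi, Feldman and Karbasi gave single-pass semi-streaming algorithms for maximizing a non-negative submodular function, with approximation ratio $O(k\log k)$ for $k$-extendible systems and $O(k^2\log k)$ for $k$-set systems. We determine the optimal ratio of both problems for \emph{every} number $p$ of passes, up to a factor of $1+o(1)$ as $k$ grows. For $k$-extendible systems it is $k\alpha$, where $\alpha>1$ solves $\alpha-1-\ln\alpha=(\ln k)/p$. For $k$-set systems it is $k^2$ for every fixed $p$. More precisely, for systems of rank $\rho\gg k$ it is given by an explicit formula of order $k\cdot\min\{k,\,1+\log(\rho/k)/p\}$. Our algorithms are deterministic, run in polynomial time and do not require monotonicity. The matching lower bounds hold already for linear objectives, against randomized algorithms that store up to $n^{1/p}/\mathrm{poly}(p\rho)$ of the $n$ elements.
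\end{abstract}

\section{Introduction}\label{sec:intro}

Many selection tasks, such as summarizing a data set, have objectives with diminishing returns: an item adds less to a large selection than to a small one. Formally, a function $f\colon 2^{\cN}\to\mathbb{R}_{\ge0}$ is \textbf{submodular} if
\[
f(S\cup\{u\})-f(S)\ge f(T\cup\{u\})-f(T)\qquad\text{whenever } S\subseteq T\subseteq\cN \text{ and } u\notin T .
\]
We study the maximization of such a function, not necessarily monotone, over a family $\cI$ of feasible sets. The families we consider are $k$-extendible systems and the more general $k$-set systems (see Section~\ref{sec:prelim}). Both classes include $k$-matchoids and intersections of $k$ matroids. Throughout, $n=|\cN|$, and $\rho\ge k$ is an upper bound on the \emph{rank}, which is the largest size of a feasible set.

Offline, the two classes behave alike. Variants of the greedy algorithm achieve a ratio of $k+o(k)$ for both, and polynomially many queries cannot beat $k$~\cite{BV14,FHK17}. In the streaming setting the known guarantees are weaker. Haba, Kazemi, Feldman and Karbasi~\cite{HKFK20} obtained, in one pass, the ratios $O(k\log k)$ for $k$-extendible systems and $O(k^2\log k)$ for $k$-set systems. At the other extreme, greedy with decreasing thresholds~\cite{BV14} comes close to the offline ratio, but its number of passes is logarithmic in $\rho$.

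In this paper, we find the optimal ratio for every number $p$ of passes. In the following statements the $o(1)$ terms are uniform in $p$.

\paragraph{$k$-extendible systems (Theorems~\ref{thm:ext} and~\ref{thm:lower}).} As $k\to\infty$, the optimal ratio is $(1+o(1))\,k\alpha$, where $\alpha>1$ is defined by
\begin{equation}\label{eq:alpha}
\alpha-1-\ln\alpha=\frac{\ln k}{p}.
\end{equation}
The ratio is thus $(1+o(1))\,k\ln k/p$ for $p=o(\log k)$. Moreover, $\Theta(\log k)$ passes are necessary and sufficient for an $O(k)$-approximation, however large the rank is.

\paragraph{$k$-set systems (Theorems~\ref{thm:sys} and~\ref{thm:lower}).} As $k\to\infty$ and $\rho/k\to\infty$, the optimal ratio on systems of rank at most $\rho$ is $(1+o(1))\,k\beta$, where $\beta$ and $\delta>0$ are defined by
\begin{equation}\label{eq:beta}
\frac1\beta=\frac1k+\frac{1-e^{-\delta}}{\delta},
\qquad
(p-1)\,\delta+k\ln\Bigl(1+\frac\delta k\Bigr)=\ln\frac\rho k .
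\end{equation}
This ratio is $\Theta(k\cdot\min\{k,\,1+\log(\rho/k)/p\})$. Since $\beta<k$, the case $p=1$ improves the $O(k^2\log k)$ of~\cite{HKFK20} to $(1+o(1))k^2$. Additional passes then give no asymptotic gain until their number is of order $\log(\rho/k)/k$, and an $O(k)$-approximation takes $\Theta(\log(\rho/k))$ passes. For every fixed $k$, we also show that $o(\log\rho)$ passes cannot give a constant ratio below $k^2$, even for linear objectives. For such objectives one pass already gives $(1+\eps)k^2$~\cite{CS14}.

\medskip
Our algorithms grow many feasible sets, each of which follows its own decreasing sequence of thresholds, one threshold per pass. The sequences are shifts of each other, and we average over the shifts, a device familiar from weighted matching~\cite{ELMS11}. As in~\cite{HKFK20}, marginal values are measured against the union of these sets, and sets are merged greedily following~\cite{CS14,FH19}. To handle non-monotone objectives, we let several copies of the algorithm compete for every element. This adapts the simultaneous greedy technique of~\cite{FHK23}, and it costs only a lower order term.

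Both lower bounds come from one construction. Every element has a hidden depth, and a pass lets the algorithm reach only one more depth. Heavy elements obstruct lighter elements that are not deeper than they are, so each pass lets the algorithm exploit only one more scale of weights.

As is customary, ``streaming'' means semi-streaming here: the algorithm may store $\rho\cdot\mathrm{polylog}(n)$ elements.

\paragraph{Paper Structure.} Section~\ref{sec:prelim} contains definitions and known tools. Section~\ref{sec:framework} presents the framework shared by our algorithms, and Section~\ref{sec:algorithms} describes and analyzes the algorithms themselves. Section~\ref{sec:lower} proves the lower bounds. Appendix~\ref{app:extended} removes the advance knowledge assumed by the algorithms, and Appendix~\ref{app:bits} extends the lower bounds to memory measured in bits.

\subsection{Related Work}

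Streaming submodular maximization goes back to Badanidiyuru et al.~\cite{BMKK14} and Chakrabarti and Kale~\cite{CK15}. For $k$-matchoids and monotone objectives, one pass gives the ratio $4k$~\cite{CGQ15}, and $O(k/\eps)$ passes give $k+1+\eps$~\cite{HTW20}. Our lower bound shows that the latter result has no rank-independent analogue for $k$-set systems. For linear objectives, Crouch and Stubbs~\cite{CS14} obtained $(1+\eps)k^2$ on $k$-set systems, and Feldman and Haba~\cite{FH19} obtained $O(k\log k)$ on $k$-extendible systems. Haba et al.~\cite{HKFK20} extended this approach to submodular objectives, and Cui et al.~\cite{CHTHLL22} considered $k$-set systems together with knapsack constraints.

The closest hardness result is due to Buchbinder, Feldman, Liu and Sarkar~\cite{BFLS26}. They proved a bound of $\Omega(k^2)$ for one pass over a $k$-set system in adversarial order, for algorithms that store elements explicitly. Theorem~\ref{thm:lower} gives the leading constant and covers any number of passes. In random order one pass suffices for a ratio of $O(k)$~\cite{BFLS26,A26}, and the ratio $k$ is a barrier already for matroid intersection with a common independence oracle~\cite{FNSZ22,A26}. Our hard instances count the hidden optimal elements at a discount, as do the offline instances of~\cite{FHK17}. The idea of hidden layers that are exposed one per round is known from lower bounds for parallel algorithms~\cite{KUW88,BS18}.

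\section{Preliminaries and Notation}\label{sec:prelim}

We write $S+u$ for $S\cup\{u\}$ and $f(u\mid S)$ for $f(S+u)-f(S)$. For weights $w$ we write $w(S)=\sum_{u\in S}w(u)$. An \emph{independence system} is a pair $(\cN,\cI)$ in which $\cI\subseteq2^{\cN}$ is non-empty and closed under taking subsets. The members of $\cI$ are \emph{independent}, and a maximal independent subset of $E\subseteq\cN$ is a \emph{base} of $E$. We fix an optimal solution $\Opt\in\cI$, and we discard on arrival every element $u$ with $\{u\}\notin\cI$.

\begin{definition}
An independence system is a \emph{$k$-set system} if, for every $E\subseteq\cN$, the sizes of any two bases of $E$ are within a factor of $k$. It is \emph{$k$-extendible} if, whenever $S\subseteq T\in\cI$, $u\notin T$ and $S+u\in\cI$, some $D\subseteq T\setminus S$ with $|D|\le k$ satisfies $(T\setminus D)+u\in\cI$.
\end{definition}

Every $k$-extendible system is a $k$-set system. The next observation restates the definition, because its hypothesis says that $S$ is a base of $S\cup X$.

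\begin{observation}\label{obs:system}
An independence system is a $k$-set system if and only if $|X|\le k|S|$ for all $S,X\in\cI$ such that $S+u\notin\cI$ for every $u\in X\setminus S$.
\end{observation}

An independent set $T$ \emph{absorbs} an independent set $C$ by scanning $C\setminus T$ and adding each element that keeps it independent. In a $k$-set system the resulting set has size at least $|C|/k$. We also need two known lemmas.

\begin{lemma}[\cite{FH19}; see also Lemma~4 of~\cite{HKFK20}]\label{lem:absorb}
In a $k$-extendible system, if $B$ is a base of $E$ and $C\subseteq E$ is independent, then $|C\setminus B|\le k|B\setminus C|$. In particular, when $T$ absorbs $C$, at most $k|T|$ elements of $C$ are left out, where $|T|$ is the size before the absorption.
\end{lemma}

\begin{lemma}[Lemma~2.2 of~\cite{BFNS14}]\label{lem:sampling}
If $g$ is non-negative and submodular, and a random set $S$ contains each element with probability at most $q$, then $\mathbb{E}[g(S)]\ge(1-q)\,g(\varnothing)$.
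\end{lemma}

In every pass the elements arrive in the same adversarial order. An algorithm \emph{stores $s$ elements} if it keeps at most $s$ elements between arrivals. It may query the value and the independence of any set made of kept elements and the arriving element, and it must output an independent set of kept elements. Our lower bounds restrict neither the running time nor any other information that the algorithm remembers.

Unless stated otherwise, $\eps>0$ is a small enough constant and $k$ is large enough in terms of $\eps$ alone. The notation $O(\cdot)$ hides absolute constants, and $O_\eps(\cdot)$ hides constants that depend only on $\eps$.

\section{A Multi-Pass Framework for Non-monotone Submodular Maximization}\label{sec:framework}

Let $M=\max_u f(u\mid\varnothing)$. If $M\le0$, then $\varnothing$ is optimal. We therefore assume that $M>0$ and, until Appendix~\ref{app:extended}, that a value $\tau\in(M,2M]$ is known. Define
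\[
t_i=\tau e^{-\eps i}\quad(i\in\mathbb{Z}),\qquad
b=\Bigl\lceil\frac1\eps\ln\frac1\eps\Bigr\rceil,\qquad
L=b+\Bigl\lceil\frac1\eps\ln\frac{\rho}{\eps k}\Bigr\rceil .
\]
These values satisfy
\begin{equation}\label{eq:grid}
\eps t_i/2\le t_{i+b}\le\eps t_i,\qquad
t_{L-b}\le\eps k\tau/\rho,\qquad
\eps L\le\ln(\rho/k)+3\ln(1/\eps).
\end{equation}
The integers $1,\dots,L$ are called \emph{levels}. The \emph{narrow window} of level $i$ is $[t_i,t_{i-b})$, and its \emph{wide window} is $[t_i,\infty)$.

The framework is given as Algorithm~\ref{alg:framework}. It maintains $r$ sets $E_1,\dots,E_r$, called \emph{stores}. Each store is the union of some independent sets, called its \emph{bins}, and no element ever leaves a bin. A concrete algorithm is specified by a \emph{schedule}, which is applied to every store. In each pass, the schedule either gives a bin a window or declares it closed. Between passes, it may create or enlarge bins using elements of the same store. It also names some independent subsets of the store as \emph{candidates}. All bins are candidates.

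\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Multi-Pass Framework}\label{alg:framework}
Let all stores and bins be empty. An element $u$ that is in no store has price $\pi(u)=0$.\;
\For{$j=1$ \KwTo $p$}{
  Prepare the bins and their windows according to the schedule.\;
  \For{every arriving element $u$}{
    Store $c$ bids $m=f(u\mid E_c)$ if $m>\pi(u)$ and the store has a bin $C$ such that $m$ is in the window of $C$ and $C+u\in\cI$.\;
    \If{there is a bid}{
      Let $c$ be a store with the highest bid $m$, and let $C$ be one such bin of it.\;
      Add $u$ to $E_c$ and to $C$. Set $w_c(u)\gets m$ and $\pi(u)\gets m$.\;
    }
  }
}
Complete the schedule.\;
\Return{the best set among the candidates and the best singleton.}
\end{algorithm}

With $z$ bins per store, the algorithm stores $O(rz\rho)$ elements and numbers. Let $A$ be the value of its output minus $f(\varnothing)$, and let $W=\max_c w_c(E_c)$ at termination. Note that $A\ge M\ge\tau/2$. The weights telescope to $f(E_c)=f(\varnothing)+w_c(E_c)$, and submodularity gives $f(T)\ge f(\varnothing)+w_c(T)$ for every $T\subseteq E_c$. Hence,
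\begin{equation}\label{eq:candidate}
w_c(T)\le A\qquad\text{for every candidate $T$ of store $c$.}
\end{equation}

An element joins at most one store in each pass, and so at most $p$ stores in total. For some schedules there is a much better bound.

\begin{lemma}\label{lem:twice}
Consider consecutive passes in which all windows are wide, the same bins are used, and a closed bin stays closed. Suppose that every level used in one of these passes is larger than every level used in the earlier ones. Then an element joins at most two stores during these passes.
\end{lemma}
\begin{proof}
Suppose that $u$ joins stores in passes $j<j'<j''$, with winning bids $m<m'<m''$, and that in pass $j''$ it enters bin $C$ of store $c$. Consider the arrival of $u$ in pass $j'$. At that time $C+u$ was independent, and $f(u\mid E_c)\ge m''>\pi(u)$. The window of $C$ contained $[m,\infty)$, because $m$ belongs to a window of pass $j$. Thus store $c$ bid at least $m''>m'$ in pass $j'$, a contradiction.
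\end{proof}

The following theorem contains everything that we need to know about the objective function.

\begin{theorem}\label{thm:framework}
Suppose that the constraint is a $k$-set system and no element joins more than $\eps r$ stores. Then there are a store, called the \emph{good store}, and non-negative numbers $Y$, $n_{j,i}$ and $n_{*,i}$ with the following properties.
\begin{enumerate}
\item[(a)] $(1-\eps)f(\Opt)\le f(\varnothing)+Y+(r+1)W+2\eps kA$.
\item[(b)] At the end of pass $j$, a bin of the good store has size at least $n_{j,i}/k$ if it had the narrow window of level $i$ in this pass, and at least $n_{*,i}/k$ if it had the wide window of level $i$.
\item[(c)] For every pass $j$ and every integer $0\le h\le L$,
\[
\eps\sum_{1\le i\le h}t_i\,n_{j,i}+\eps\sum_{h<i\le L}t_i\,n_{*,i}\ge(1-2\eps)Y .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sampling} to $g(S)=f(S\cup\Opt)$ and a uniformly random store. It gives a store $c$ whose final content satisfies $f(\Opt\cup E_c)\ge(1-\eps)f(\Opt)$. This is the good store. For $o\in\Opt\setminus E_c$, let $m_j(o)$ be the marginal value of $o$ with respect to this store when $o$ arrives in pass $j$, and let $m_*(o)$ be its final marginal value. Then $m_*(o)\le m_j(o)<t_0$. Using the final prices, define
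\[
X=\{o\in\Opt\setminus E_c : m_*(o)>\pi(o)\text{ and }m_*(o)\ge t_{L-b}\},\qquad Y=\sum_{o\in X}m_*(o).
\]
Let $n_{j,i}$ count the elements $o\in X$ with $m_j(o)\in[t_i,t_{i-b})$, and let $n_{*,i}$ count those with $m_*(o)\ge t_i$.

By submodularity,
\[
f(\Opt\cup E_c)\le f(E_c)+\sum_{o\in\Opt\setminus E_c}m_*(o)
\le f(\varnothing)+W+Y+\sum_{u\in\cN}\pi(u)+\rho\,t_{L-b}.
\]
The prices sum to at most $rW$, and $\rho\,t_{L-b}\le2\eps kA$ by~\eqref{eq:grid}. This proves (a).

For (b), let $C$ be a bin of the good store, and suppose that $o\in X$ has $m_j(o)$ in the window of $C$ in pass $j$. If $C+o$ had been independent when $o$ arrived in this pass, then the store would have bid $m_j(o)$. The price of $o$ would then be at least $m_j(o)\ge m_*(o)$, contrary to $o\in X$. So no such $o$ can be added to $C$ at the end of the pass, and (b) follows from Observation~\ref{obs:system}.

For (c), fix $o\in X$. Let $i_j$ and $i_*$ be the smallest indices with $t_{i_j}\le m_j(o)$ and $t_{i_*}\le m_*(o)$. Then $1\le i_j\le i_*\le L-b$. Consider an integer $0\le z<b$. If $i_*+z>h$, then $o$ contributes $t_{i_*+z}$ to the second sum. Otherwise, it contributes $t_{i_j+z}\ge t_{i_*+z}$ to the first sum. Its contribution to the left-hand side is therefore at least
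\[
\eps\sum_{z=0}^{b-1}t_{i_*+z}=\eps\,t_{i_*}\frac{1-e^{-\eps b}}{1-e^{-\eps}}\ge(1-\eps)\,t_{i_*}\ge(1-2\eps)\,m_*(o).\qedhere
\]
\end{proof}

Since $f(\varnothing)\ge0$, any bound of the form $Y+(r+1)W+2\eps kA\le\gamma A$ with $\gamma\ge1$ implies an approximation ratio of $\gamma/(1-\eps)$. It thus remains to bound $Y$ and $W$ in terms of $A$.

\section{Streaming Algorithms for \texorpdfstring{$k$}{k}-Extendible and \texorpdfstring{$k$}{k}-Set System Constraints}\label{sec:algorithms}

We describe each schedule for a single store, and write $w$ for the weights of this store. All the schedules run in polynomial time.

\subsection{\texorpdfstring{$k$}{k}-Extendible Systems}

We may assume that $p\le\lceil\eps^{-1}\ln k\rceil$, because this many passes already give $\alpha=1+O(\sqrt\eps)$. Since $\alpha-1-\ln\alpha\le(\alpha-1)^2/2$, the assumption implies $\alpha-1\ge\sqrt\eps$. Let
\[
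r=\lceil p/\eps\rceil,\qquad a=\lceil\eps^{-1}\ln\alpha\rceil,\qquad P=(p-1)a+\lceil\eps^{-1}\ln(k/\eps)\rceil .
\]
By~\eqref{eq:alpha}, $p(\alpha-1)=p\ln\alpha+\ln k\ge\ln k$. Hence,
\begin{equation}\label{eq:period}
\eps P\le p(\alpha-1)+p\eps+\ln(1/\eps)\le(1+2\sqrt\eps)\,p(\alpha-1).
\end{equation}
As $\alpha=O(1+\ln k/p)$, both $r$ and $P$ are $O_\eps(\log k)$.

The schedule is given as Algorithm~\ref{alg:ext}. Intuitively, every bin simulates $p$ consecutive steps of threshold greedy. Bins whose indices differ by $P$ work at scales so far apart that merging them costs almost nothing.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Schedule for $k$-Extendible Systems}\label{alg:ext}
Create a bin $C_i$ for every integer $1-(p-1)a\le i\le L$.\;
In pass $j$, give $C_i$ the narrow window of $i+(j-1)a$ if this number is a level, and close $C_i$ otherwise.\;
After the last pass, build a candidate $T_\sigma$ for each $0\le\sigma<P$: start from $\varnothing$ and absorb the bins $C_i$ with $i\equiv\sigma\pmod P$ in increasing order of $i$.\;
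\end{algorithm}

There are at most $L+P$ bins per store, so the algorithm stores $O_\eps(\rho\log k\log\rho)$ elements. The bins of a store are disjoint. If $u$ entered $C_i$ in pass $j$, we define its \emph{nominal weight} to be $v(u)=t_{i+(j-1)a}$. By~\eqref{eq:grid}, $v(u)\le w(u)\le2v(u)/\eps$.

\begin{lemma}\label{lem:merge}
In every store, $\sum_i v(C_i)\le(1+2\eps)PA$.
\end{lemma}
\begin{proof}
Fix $\sigma$. Every element of $C_i$ has nominal weight at most $t_i$. By Lemma~\ref{lem:absorb}, we can pay for the elements of $C_i$ that are left out of $T_\sigma$ by charging $kt_i$ to each element that $T_\sigma$ took from an earlier bin. Consider an element $u$ taken from $C_i$. Since $v(u)\ge t_{i+(p-1)a}$, the choice of $P$ gives $t_{i+zP}\le(\eps/k)^zv(u)$ for every $z\ge1$. The total charge of $u$ is therefore at most $k\,v(u)\sum_{z\ge1}(\eps/k)^z\le2\eps\,v(u)$. Using~\eqref{eq:candidate},
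\[
\sum_{i\equiv\sigma\ (\mathrm{mod}\ P)}v(C_i)\le(1+2\eps)\,v(T_\sigma)\le(1+2\eps)A .
\]
The lemma follows by summing over $\sigma$.
\end{proof}

\begin{lemma}\label{lem:ladder}
In the good store, $\sum_i v(C_i)\ge(1-2\eps)\,\dfrac{p(\alpha-1)}{\eps k\alpha}\,Y$.
\end{lemma}
\begin{proof}
Let $C_i^j$ be the content of $C_i$ after pass $j$. Telescoping the nominal weight of each element gives
\[
v(C_i)\ge\sum_{j=1}^p\bigl(t_{i+(j-1)a}-t_{i+ja}\bigr)|C_i^j|=(1-e^{-\eps a})\sum_{j=1}^pt_{i+(j-1)a}\,|C_i^j| .
\]
For every fixed $j$, the numbers $i+(j-1)a$ include all the levels. By parts (b) and (c) of Theorem~\ref{thm:framework}, with $h=L$, we get $\sum_i t_{i+(j-1)a}|C_i^j|\ge(1-2\eps)Y/(\eps k)$. Finally, $1-e^{-\eps a}\ge(\alpha-1)/\alpha$.
\end{proof}

\begin{theorem}\label{thm:ext}
For every $p\ge1$, there is a deterministic polynomial time $p$-pass algorithm with approximation ratio $(1+O(\sqrt\eps))\,k\alpha$ for maximizing a non-negative submodular function subject to a $k$-extendible system. It stores $O_\eps(\rho\log k\log^2\rho)$ elements.
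\end{theorem}
\begin{proof}
Every element joins at most $p\le\eps r$ stores, so Theorem~\ref{thm:framework} applies. The last two lemmas and~\eqref{eq:period} give $Y\le(1+O(\sqrt\eps))\,k\alpha A$. Lemma~\ref{lem:merge} also gives $W=O(P/\eps)A$. Thus $(r+1)W=O_\eps(\log^2k)A\le\eps kA$, and the ratio follows. Guessing $\tau$ multiplies the space by $O_\eps(\log\rho)$ (Appendix~\ref{app:extended}).
\end{proof}

\subsection{\texorpdfstring{$k$}{k}-Set Systems}\label{sec:sys}

Here we also assume that $\rho/k$ is large enough in terms of $\eps$. With $\delta$ and $\beta$ as in~\eqref{eq:beta}, let
\begin{equation}\label{eq:params}
\Lambda=\ln\frac\rho k,\qquad
x^*=k\ln\Bigl(1+\frac\delta k\Bigr),\qquad
\beta_0=\frac{k\delta}{k+\delta}=k\bigl(1-e^{-x^*/k}\bigr).
\end{equation}
Then $\Lambda=x^*+(p-1)\delta\le p\delta$ and $\beta_0\le\beta$. We use $r=\lceil3/\eps\rceil$ stores and one of two schedules, depending on $\delta$. Each has at most $2L$ bins per store, and so stores $O_\eps(\rho\log\rho)$ elements.

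\paragraph{The case $\delta\le\eps k$.} Here it suffices to run threshold greedy with every shift. Let $a=\lceil L/p\rceil$, and create bins $C_1,\dots,C_a$. In pass $j$, bin $C_\sigma$ has the wide window of $\sigma+(j-1)a$ if this number is a level, and is closed otherwise.

\begin{lemma}\label{lem:small}
If $\delta\le\eps k$, then this schedule has approximation ratio $(1+O(\eps))\,k\beta$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:framework} applies by Lemma~\ref{lem:twice}. Every level is used by exactly one bin. We telescope as in Lemma~\ref{lem:ladder}, and use parts (b) and (c) of the theorem with $h=0$. In the good store this gives
\[
aA\ge\sum_{\sigma}w(C_\sigma)\ge\frac{1-e^{-\eps a}}{k}\sum_{i=1}^Lt_i\,n_{*,i}\ge(1-2\eps)\,\frac{1-e^{-\eps a}}{\eps k}\,Y .
\]
Let $\psi(x)=x/(1-e^{-x})$, so that $Y\le k\,\psi(\eps a)A/(1-2\eps)$. The function $\psi$ satisfies $\max\{1,x\}\le\psi(x)\le1+x$ and $0\le\psi'\le1$. By~\eqref{eq:grid}, $\eps L\le(1+\eps)\Lambda$, and hence $\eps a\le(1+\eps)\delta+\eps$. It follows that $\psi(\eps a)\le(1+2\eps)\psi(\delta)$. Moreover, $\psi(\delta)/\beta=1+\psi(\delta)/k\le1+2\eps$. Thus $Y\le(1+O(\eps))\,k\beta A$. Finally, $W\le aA\le\psi(\eps a)A/\eps$, so $(r+1)W=O_\eps(\beta)A\le\eps k\beta A$.
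\end{proof}

\paragraph{The case $\delta>\eps k$.} If $\delta>k/\eps$, then $\beta\ge k/(1+\eps)$, and we may replace $p$ by $1$: this does not decrease $\delta$, and it increases $\beta$ by a factor of at most $1+\eps$. We therefore assume that $p=1$ or $\delta\le k/\eps$. Let
\[
a=\lceil\delta/\eps\rceil,\qquad h=\max\{0,\,L-(p-1)a\}.
\]
Then $a\ge k$ and $\beta_0\ge\eps k/2$, and \eqref{eq:grid} gives $\eps h\le x^*+3\ln(1/\eps)$. If $p=1$, then $h=L$. If $p\ge2$, then $a\le L$.

The schedule is given as Algorithm~\ref{alg:sys}. Its first pass collects a bin $G_i$ for every level. A solution that absorbs $G_i$ may reach only a $1/k$ fraction of the size of $G_i$. A solution avoids this extra loss at the level at which it starts, and at every level to which it devotes a pass. We choose the starting level among the first $h$ levels, and spread the other $p-1$ passes evenly over the remaining levels.

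\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Schedule for $k$-Set Systems when $\delta>\eps k$}\label{alg:sys}
For every level $i$, create a bin $G_i$. It has the narrow window of $i$ in pass $1$, and is closed afterwards.\;
After pass $1$, build a candidate $T_z$ for each $1\le z\le h$: start from $G_z$ and absorb $G_{z+1},\dots,G_h$ in this order.\;
Let $T$ be the set $T_z$ maximizing $V(T_z)=\sum_{u\in T_z}(w(u)-t_{h+1})$. If $h=0$, let $T=\varnothing$.\;
If $p\ge2$, create bins $C_1,\dots,C_a$, all equal to $T$. The \emph{anchors} of $C_\sigma$ are the levels of the form $h+\sigma+(j-2)a$ with $2\le j\le p$.\;
Each $C_\sigma$ handles the levels $i=h+1,\dots,L$ in order. At level $i$ it absorbs $G_i$. If $i$ is its anchor $h+\sigma+(j-2)a$, it then takes part in pass $j$ with the wide window of $i$. It is closed in passes for which it has no anchor.\;
\end{algorithm}

An element joins at most one store in pass $1$ and, by Lemma~\ref{lem:twice}, at most two afterwards. So Theorem~\ref{thm:framework} applies. Let $U_i=t_i|G_i|$ and $\lambda=(1-e^{-\eps})/k$. We have $(1-\eps)\eps/k\le\lambda\le\eps/k$ and $(t_i-t_{i+1})|G_i|/k=\lambda U_i$. By~\eqref{eq:candidate}, $U_i\le A$ and $0\le V(T)\le A$.

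\begin{lemma}\label{lem:top}
In every store, $\eps\sum_{i\le h}U_i\le\beta_0\bigl(V(T)+O(\eps)A\bigr)$.
\end{lemma}
\begin{proof}
Let $S_z=\sum_{z<i\le h-b}U_i$, and fix $1\le z\le h-b$. Let $T_z^i$ be the content of $T_z$ just after level $i$. Its elements have weight at least $t_i$, and its size is at least $\max\{|G_z|,|G_i|/k\}$. Hence,
\[
V(T)\ge\sum_{i=z}^h(t_i-t_{i+1})|T_z^i|\ge(1-\eps)U_z+\lambda\sum_{i=z+b}^hU_i\ge U_z+\lambda S_z-2\eps A,
\]
where the last step uses $U_i\le A$ and $\lambda b\le\eps$. In other words, $S_{z-1}\le(1-\lambda)S_z+V(T)+2\eps A$. Unrolling this recurrence from $S_{h-b}=0$ gives
\[
S_0\le\frac{1-(1-\lambda)^h}{\lambda}\,\bigl(V(T)+2\eps A\bigr),
\]
which also holds trivially when $h\le b$. By Bernoulli's inequality, $1-\lambda\ge e^{-\eps/k}$. Therefore,
\begin{equation}\label{eq:decay}
1-(1-\lambda)^h\le1-e^{-\eps h/k}\le\frac{\beta_0+3\ln(1/\eps)}{k}\le\frac{(1+\eps)\beta_0}{k}.
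\end{equation}
Thus $\eps S_0\le\beta_0(V(T)+O(\eps)A)$. The at most $b$ levels missing from $S_0$ add at most $\eps bA\le\eps\beta_0A$.
\end{proof}

\begin{lemma}\label{lem:bottom}
In every store, $A\ge V(T)+(1-\eps)\lambda\sum_{h<i\le L}U_i$. In the good store, the inequality remains true after adding $\frac{1-\eps}{ak}\sum_{h<i\le L}t_i\,n_{*,i}$ to its right-hand side.
\end{lemma}
\begin{proof}
For $p=1$ the sums are empty, so assume $p\ge2$. Let $C_\sigma^i$ be the content of $C_\sigma$ after it has handled level $i$. For $i>L$, let it be the final content. An element added at level $i$ has weight at least $t_i$, so
\[
A\ge w(C_\sigma)\ge V(T)+\sum_{i=h+1}^{\infty}(t_i-t_{i+1})|C_\sigma^i| .
\]
Say that an anchor $i$ \emph{covers} the indices $i,\dots,i+b-1$. Since $b\le a$, different anchors of $C_\sigma$ cover different indices. In the good store, the terms covered by an anchor $i$ sum to at least $(1-\eps)t_in_{*,i}/k$, by Theorem~\ref{thm:framework}(b). In every store, the term of an uncovered level $i$ is at least $\lambda U_i$.

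Now average over $\sigma$. Since $L-h\le(p-1)a$, each level $i>h$ is an anchor for exactly one value of $\sigma$. It is covered for at most $b\le\eps a$ values of $\sigma$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:sys}
Let $\rho/k$ be large enough in terms of $\eps$. For every $p\ge1$, there is a deterministic polynomial time $p$-pass algorithm with approximation ratio $(1+O(\eps))\,k\beta$ for maximizing a non-negative submodular function subject to a $k$-set system of rank at most $\rho$. It stores $O_\eps(\rho\log^2\rho)$ elements. In particular, one pass gives the ratio $(1+O(\eps))\,k^2$ for every rank.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:small}, only the case $\delta>\eps k$ remains. Define
\[
Y_1=\eps\sum_{i\le h}t_i\,n_{1,i},\qquad
Y_2=\eps\sum_{h<i\le L}t_i\,n_{1,i},\qquad
Y_3=\eps\sum_{h<i\le L}t_i\,n_{*,i}.
\]
By Theorem~\ref{thm:framework}(c), both $Y_1+Y_2$ and $Y_1+Y_3$ are at least $(1-2\eps)Y$. By part (b), $U_i\ge t_in_{1,i}/k$ in the good store. Since $\eps a\le(1+\eps)\delta$ and $1/\beta_0=1/k+1/\delta$, Lemmas~\ref{lem:top} and~\ref{lem:bottom} give
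\[
(1+O(\eps))A\ge\frac{Y_1}{k\beta_0}+\frac{Y_2}{k^2}+\frac{Y_3}{k\delta}
=\frac{Y_1+Y_2}{k^2}+\frac{Y_1+Y_3}{k\delta}\ge\frac{(1-2\eps)Y}{k\beta_0}.
\]
Hence $Y\le(1+O(\eps))\,k\beta A$.

The same two lemmas show that $\sum_iU_i=O_\eps(k)A$ in every store. Also, $w(G_i)\le2U_i/\eps$ by~\eqref{eq:grid}. The bins $C_\sigma$ exist only when $\delta\le k/\eps$, and then their total weight is at most $aA=O_\eps(k)A$. So $(r+1)W=O_\eps(k)A$, which is at most $\eps k\beta A$ because $\beta\ge\eps k/2$. This proves the ratio. As before, guessing $\tau$ multiplies the space by $O_\eps(\log\rho)$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

\subsection{The Hard Instances}

The parameters of the construction are positive integers $q$ and $Q$, a real $\Lambda>0$ and a continuous function $\phi\colon[0,\Lambda]\to(0,1]$. Let $R=\lfloor e^\Lambda\rfloor$. The ground set has $R$ \emph{tiers}, each made of $q$ \emph{blocks} of $Q^p$ elements. Let $N_m$ be the union of the tiers $1,\dots,m$. The stream presents the blocks one after another, starting with tier $R$ and ending with tier $1$.

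The objective is linear. An element of tier $m$ has weight $\int_{\ln m}^\Lambda\phi(x)e^{-x}\,dx$, so light elements arrive first. The weight of a set $S$ is
\begin{equation}\label{eq:weight}
w(S)=\int_0^\Lambda\phi(x)\,e^{-x}\,|S\cap N_{\lfloor e^x\rfloor}|\,dx .
\end{equation}

Every element $u$ has a hidden \emph{depth} $\dep(u)\in\{0,\dots,p\}$. Independently for each block, the depths are uniformly random subject to the condition that exactly $Q^{p-j}$ elements of the block have depth at least $j$, for every $0\le j\le p$. Let $O$ be the set of elements of depth $p$; it has one element in each block. The other elements are called \emph{decoys}. We measure sets by
\[
\|S\|=|S\setminus O|+\bigl\lceil|S\cap O|/q\bigr\rceil .
\]
For $1\le i\le m\le R$ and $0\le d<p$, define
\[
H_{i,d}=\{u\in N_i:\dep(u)\ge d\},\qquad
Z_{i,m,d}=N_i\cup\{u\in N_m:\dep(u)\le d\}.
\]
A set $S$ is independent if it satisfies, for every such triple $(i,m,d)$, the constraint
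\begin{equation}\label{eq:constraint}
\|S\cap Z_{i,m,d}\|\le\capa_{i,m}\bigl(\|S\cap H_{i,d}\|\bigr).
\end{equation}
We use two choices of capacities:
\begin{align}
\capa_{i,m}(h)&=\max\{i,\ m-\kappa h\}\quad\text{for an integer parameter }\kappa\ge0, \tag{E}\label{eq:E}\\
\capa_{i,m}(0)&=m\quad\text{and}\quad\capa_{i,m}(h)=\max\{i,\lceil m/k\rceil\}\ \text{ for }h\ge1. \tag{S}\label{eq:S}
\end{align}
Intuitively, heavy elements of depth at least $d$ reduce the room for lighter elements of depth at most $d$. They do so gradually under~\eqref{eq:E} and at once under~\eqref{eq:S}.

In both cases $\capa_{i,m}$ is non-increasing, takes values in $[i,m]$, and equals $m$ at $0$. So~\eqref{eq:constraint} defines an independence system. The constraints with $i=m$ say that $\|S\cap N_m\|\le m$, and thus $|S\cap N_m|\le qm$. In particular, the rank is at most $qR$. The set $O$ is independent because $\|O\cap Z_{i,m,d}\|=i$, and it is optimal because $|O\cap N_m|=qm$. Writing $\Phi=\int_0^\Lambda\phi(x)\,dx$, we get from~\eqref{eq:weight} that
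\begin{equation}\label{eq:opt}
w(O)\ge q(\Phi-1).
\end{equation}

\begin{lemma}\label{lem:isext}
Under~\eqref{eq:E}, the system is $(q+p(\kappa+1))$-extendible.
\end{lemma}
\begin{proof}
Let $S\subseteq T\in\cI$, $u\notin T$ and $S+u\in\cI$. The \emph{quota} of depth $p$ is $q$, and the quota of every other depth is $\kappa+1$. For each depth, take the elements of $T\setminus S$ of this depth in increasing order of tiers, until the quota is filled or none remain. Let $D$ be the set of all elements taken. We show that $T'=(T\setminus D)+u$ is independent.

Fix a constraint, with sets $H\subseteq Z$ and capacity function $\capa$. Write $h(\cdot)=\|\cdot\cap H\|$ and $z(\cdot)=\|\cdot\cap Z\|$. Adding $u$ increases each of them by at most $1$. Among the elements of any one depth, $H$ consists of all those up to some tier (possibly none). Thus, if $D\cap H$ has fewer elements of some depth than the quota, then $D$ contains all elements of $(T\setminus S)\cap H$ of that depth. The same holds for $Z$.

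Suppose that $D\cap H$ contains a full quota of some depth. Removing $D$ then decreases both $h$ and $z$ by at least $1$, so $z(T')\le z(T)\le\capa(h(T))\le\capa(h(T'))$.

Suppose that $D\cap Z$ contains a full quota of a depth smaller than $p$. Then
\[
z(T')\le z(T)-\kappa\le\capa(h(T))-\kappa\le\capa(h(T)+1)\le\capa(h(T')).
\]

In the remaining case, $D\cap Z$ contains no full quota, because $Z\cap O=H\cap O$. So $D\supseteq(T\setminus S)\cap Z$. Then $T'$ and $S+u$ agree on $Z$, and the constraint holds since $S+u$ is independent.
\end{proof}

\begin{lemma}\label{lem:issys}
Under~\eqref{eq:S} with $q=k$, the system is a $k$-set system.
\end{lemma}
\begin{proof}
Let $S$ and $X$ be as in Observation~\ref{obs:system}; we may assume $X\not\subseteq S$. For each $u\in X\setminus S$, choose a constraint $(i,m,d)$ violated by $S+u$. Then $u\in Z_{i,m,d}$ and $|S\cap Z_{i,m,d}|\ge\max\{i,\lceil m/k\rceil\}$. Let $i^*$ and $m^*$ be the largest $i$ and the largest $m$ chosen, and let $Z=Z_{i^*,m^*,p-1}$. This set contains all the chosen sets $Z_{i,m,d}$. Hence,
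\[
X\setminus S\subseteq Z\qquad\text{and}\qquad|S\cap Z|\ge\max\{i^*,\lceil m^*/k\rceil\}.
\]
If $X\cap Z$ contains no element of $O$, then $|X\cap Z|=\|X\cap Z\|\le m^*\le k|S\cap Z|$. Otherwise $X$ intersects $H_{i^*,p-1}$, and so $|X\cap Z|\le k\|X\cap Z\|\le k\max\{i^*,\lceil m^*/k\rceil\}\le k|S\cap Z|$. In both cases, $|X|\le k|S\cap Z|+|S\setminus Z|\le k|S|$.
\end{proof}

\subsection{Each Pass Reaches One More Depth}

The definition of independence makes sense for any assignment of depths. To \emph{truncate} a depth at $j$ means to replace it by its minimum with $j$. The next lemma says that an algorithm cannot distinguish between depths $j-1$ and above without holding a \emph{heavier} element of depth at least $j-1$. Heavier elements come later in the stream, so such an element can be put to use only in the following pass.

\begin{lemma}\label{lem:hide}
Let $1\le j\le p$, and let $\ell$ be a tier. Suppose that $|S\cap O|\le1$, that the elements of $S$ in tiers smaller than $\ell$ have depth at most $j-2$, and that those in tiers larger than $\ell$ have depth at most $j-1$. Then truncating all depths at $j-1$ does not change whether $S$ is independent.
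\end{lemma}
\begin{proof}
Both before and after the truncation, $\|\cdot\|$ equals cardinality on subsets of $S$. In particular, the conditions $|S\cap N_m|\le m$ are necessary in both cases, and we may assume that they hold. Consider a constraint $(i,m,d)$.

If $d\le j-2$, then the truncation changes neither $H_{i,d}$ nor $Z_{i,m,d}$.

If $d\ge j-1$ and $i<\ell$, then $S\cap H_{i,d}=\varnothing$ in both cases, and the constraint follows from $|S\cap N_m|\le m$.

If $d\ge j-1$ and $i\ge\ell$, then $S\cap Z_{i,m,d}=S\cap N_m$ in both cases. Since $H_{i,d}\subseteq H_{i,j-1}$, the constraint is implied by the constraint $(i,m,j-1)$. The latter is unaffected by the truncation, because $H_{i,j-1}$ does not change.
\end{proof}

\begin{lemma}\label{lem:decoys}
The output of a $p$-pass algorithm that stores $s$ elements intersects $O$ with probability at most $pqRs/Q$.
\end{lemma}
\begin{proof}
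Fix the random bits of the algorithm. \emph{Stage} $(j,B)$ is the part of pass $j$ in which block $B$ is processed, including any computation before the next block starts. The output is read from the memory after the last stage.

We define an \emph{ideal execution}. In its stage $(j,B)$, queries are answered with the depths truncated at $j-1$ in $B$ and in the blocks preceding it, and at $j-2$ in the blocks following it. (For $j=1$ the latter blocks cannot be queried yet.) We stop the execution if the algorithm breaks the rules of the model. Let $K_{j,B}$ be the set of elements of $B$ that appear in a query or in the output of this execution after stage $(j,B)$ and, if $j<p$, before stage $(j+1,B)$. These elements are all stored at the end of stage $(j,B)$, so $|K_{j,B}|\le s$.

The set $K_{j,B}$ depends on the depths in $B$ only through their truncation at $j-1$. Condition on this truncation and on all other blocks. Each element of $B$ then has depth at least $j$ with probability at most $1/Q$. By a union bound, with probability at least $1-pqRs/Q$, every set $K_{j,B}$ contains only elements of depth at most $j-1$.

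Suppose that this happens, and consider a query in stage $(j,B)$ of the ideal execution. Its elements from blocks preceding $B$ have depth at most $j-1$, and its elements from blocks following $B$ have depth at most $j-2$. So the only element of $O$ that it can contain is the one in $B$. By Lemma~\ref{lem:hide}, with $\ell$ the tier of $B$, the query is answered correctly. The real execution therefore coincides with the ideal one. Its output is contained in $\bigcup_BK_{p,B}$, which consists of decoys.
\end{proof}

\subsection{The Value of the Decoys}

It remains to bound the weight of an independent set $S$ of decoys. In both cases we mark a few tiers as \emph{anchors} and show that $|S\cap N_m|$ grows little between them. We denote by $a(m)$ the largest anchor that is at most $m$, with $a(m)=0$ if there is none. We denote by $x_1<\dots<x_z$ the logarithms of the anchors.

\begin{lemma}\label{lem:valext}
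Let $p\le\ln^2k$, $\kappa=\lfloor k/\ln^3k\rfloor$, $\phi\equiv1$ and $\Lambda\ge\eps^{-1}\ln k$. Under~\eqref{eq:E}, every independent set $S$ of decoys has $w(S)\le(1+O(\eps))\Lambda/\alpha$.
\end{lemma}
\begin{proof}
Let $\theta=1/\ln^2k$ and $F=\theta^2\kappa$, so that $\ln F=\ln k-O(\ln\ln k)$. For a tier $m$, let $\tp(m)$ be the largest $d<p$ with $|S\cap H_{m,d}|\ge\theta m$, or $-1$ if there is none. A tier $i$ is an anchor if $\tp(i)\ge0$ and $\tp(i)>\tp(i')$ for every tier $i'\in[i/F,i)$. We claim that
\begin{equation}\label{eq:stair}
|S\cap N_m|\le a(m)+2\theta m\qquad\text{for every tier }m .
\end{equation}
This is clear if $\tp(m)=-1$. Otherwise, let $d=\tp(m)$, and let $i$ be the smallest tier in $[m/(\theta\kappa),m]$ with $\tp(i)\ge d$. Then $\kappa|S\cap H_{i,d}|\ge\kappa\theta i\ge m$, so the constraint $(i,m,d)$ gives $|S\cap Z_{i,m,d}|\le i$. The other elements of $S\cap N_m$ have depth larger than $d$, and there are fewer than $\theta m$ of them. Thus $|S\cap N_m|\le i+\theta m$, which proves~\eqref{eq:stair} if $i\le\theta m$. If $i>\theta m$, then $i/F>m/(\theta\kappa)$, and the minimality of $i$ shows that $i$ is an anchor. So $i\le a(m)$, and~\eqref{eq:stair} holds again.

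Set $x_{z+1}=\Lambda+\ln F$, and consider the gaps $y_j=x_{j+1}-x_j$. By~\eqref{eq:weight} and~\eqref{eq:stair},
\[
w(S)\le2\theta\Lambda+\sum_{j=1}^z(1-e^{-y_j}).
\]
Split the sequence of gaps into \emph{runs} by cutting after every gap larger than $\ln F$. The last gap of every run is at least $\ln F$. The value of $\tp$ increases strictly from one anchor of a run to the next, so a run has at most $p$ gaps.

Let $\alpha'>1$ solve $p(\alpha'-1-\ln\alpha')=(1-\eps)\ln k$. The inverse of $x\mapsto x-1-\ln x$ on $[1,\infty)$ is concave, so $\alpha'\ge(1-\eps)\alpha$. Also $\alpha'\le\alpha=O(\ln k)$, and hence
\[
(p-1)(\alpha'-1-\ln\alpha')+\alpha'=(1-\eps)\ln k+1+\ln\alpha'\le\ln F .
\]
For the last gap of a run we use $\alpha'(1-e^{-y})\le\alpha'$. For its other gaps we use $\alpha'(1-e^{-y})\le y+\alpha'-1-\ln\alpha'$, which follows from $e^x\ge1+x$. By the last display, the sum of $\alpha'(1-e^{-y_j})$ over a run is at most the sum of its gaps. All the gaps together sum to at most $\Lambda+\ln F\le(1+\eps)\Lambda$. Thus $w(S)\le2\theta\Lambda+(1+\eps)\Lambda/\alpha'$, and the lemma follows because $\theta\le\eps/\alpha$.
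\end{proof}

\begin{lemma}\label{lem:valsys}
Let $S$ be an independent set of decoys under~\eqref{eq:S}.
\begin{enumerate}
\item[(a)] If $\phi\equiv1$, then $w(S)\le p+\Lambda/k$. This holds for every $k\ge1$.
\item[(b)] If $\Lambda$ and $x^*$ are as in~\eqref{eq:params} and $\phi(x)=\min\{1,e^{(x-x^*)/k}\}$, then $w(S)\le(1+O(\eps))\Phi/\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $S\ne\varnothing$. Let $\tp(m)$ now be the largest depth in $S\cap N_m$, or $-1$ if this set is empty, and let $\tp(0)=-1$. A tier $i$ is an anchor if $\tp(i)>\tp(i-1)$, so there are $z\le p$ anchors. Before the first anchor, $S\cap N_m$ is empty. For any other $m$, apply the constraint $(i,m,d)$ with $i=a(m)$ and $d=\tp(m)$. The set $S$ intersects $H_{i,d}$, and $S\cap Z_{i,m,d}=S\cap N_m$. Therefore $|S\cap N_m|\le\max\{a(m),\lceil m/k\rceil\}\le a(m)+m/k$. With $x_{z+1}=\Lambda$, we obtain
\begin{equation}\label{eq:valsys}
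w(S)\le\sum_{j=1}^z\int_{x_j}^{x_{j+1}}\phi(x)\,e^{x_j-x}\,dx+\frac1k\int_{x_1}^\Lambda\phi(x)\,dx .
\end{equation}
Every term of the sum is at most $1$, which proves (a).

For (b), note that $\Phi=\beta_0+(p-1)\delta$. Suppose first that $\delta<\ln(1/\eps)$. The gaps $x_{j+1}-x_j$ sum to at most $\Lambda\le p\delta$, so by concavity the sum in~\eqref{eq:valsys} is at most $p(1-e^{-\delta})$. Since $\Phi\ge p\beta_0\ge(1-\eps)p\delta$,
\[
w(S)\le\frac{\Phi}{1-\eps}\Bigl(\frac{1-e^{-\delta}}\delta+\frac1k\Bigr)=\frac{\Phi}{(1-\eps)\beta}.
\]

Suppose now that $\delta\ge\ln(1/\eps)$, so that $1/\beta\ge(1-\eps)/\beta_0$. For $x\ge x_1$ we have $\phi(x)\le\phi(x_1)e^{(x-x_1)/k}$. Hence the first term of the sum in~\eqref{eq:valsys} is at most $\phi(x_1)+1/(k-1)$. Moreover,
\[
\phi(x_1)+\frac1k\int_{x_1}^\Lambda\phi(x)\,dx\le1+\frac{\Lambda-x^*}k .
\]
Indeed, this is an equality for $x_1\le x^*$, and it is immediate for $x_1>x^*$. The other terms of the sum add at most $p-1$. Thus,
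\[
w(S)\le p+\frac{(p-1)\delta}k+\frac1{k-1}=\frac\Phi{\beta_0}+\frac1{k-1}\le(1+O(\eps))\frac\Phi\beta,
\]
where the last step uses $\Phi\ge\beta_0$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $k$, $\rho$ and $p\ge1$. In each of the following cases there are infinitely many $n$ for which every randomized $p$-pass algorithm that stores at most $\eps n^{1/p}/(p\rho^4)$ elements has at least the stated approximation ratio, already for linear objectives and systems of rank at most $\rho$.
\begin{enumerate}
\item[(a)] $(1-O(\eps))\,k\alpha$ on $k$-extendible systems, if $k$ is large enough in terms of $\eps$ and $\rho\ge k^{1+1/\eps}$.
\item[(b)] $(1-O(\eps))\,k\beta$ on $k$-set systems, if $k$ and $\rho/k$ are large enough in terms of $\eps$.
\item[(c)] $(1-\eps)\,k^2\cdot\dfrac{\ln(\rho/k)-1}{\ln(\rho/k)+kp}$ on $k$-set systems, for every $k\ge1$ and $\rho\ge3k$.
\end{enumerate}
\end{theorem}
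\begin{proof}
In every case we will have $qR\le\rho$, and $Q$ is an arbitrarily large integer. Then $n\le\rho Q^p$, so the algorithm stores at most $\eps Q/(p\rho^3)$ elements. By Lemma~\ref{lem:decoys}, its output intersects $O$ with probability at most $\eps/\rho^2\le\eps/k^2$. Suppose that every independent set of decoys has weight at most $w(O)/\gamma$, where $\gamma\le k^2$. Then the expected weight of the output is at most $(1+\eps)w(O)/\gamma$, and the same is true for some fixed choice of the depths. It remains to exhibit $\gamma$.

For (a), suppose first that $p\le\ln^2k$. Use the parameters of Lemma~\ref{lem:valext}, with $\Lambda=\ln(\rho/k)$ and $q=k-p(\kappa+1)\ge(1-\eps)k$. The system is $k$-extendible by Lemma~\ref{lem:isext}. Lemma~\ref{lem:valext} and~\eqref{eq:opt} give $\gamma=(1-O(\eps))k\alpha$. If $p>\ln^2k$, then $\alpha\le1+\eps$, and we take $\Lambda=1/2$ and $q=k$. There is a single tier, and the independent sets are the singletons and the subsets of $O$. This system has rank $k$, so it is $k$-extendible, and $\gamma=k$.

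For (b) and (c), use~\eqref{eq:S} with $q=k$ and $\Lambda=\ln(\rho/k)$, and apply Lemmas~\ref{lem:issys} and~\ref{lem:valsys} together with~\eqref{eq:opt}. In case (c) we take $\phi\equiv1$, so $\Phi=\Lambda$. In case (b) we have $\phi(x)\ge e^{(x-\Lambda)/k}$, so $\Phi\ge k(1-e^{-\Lambda/k})\ge1/\eps$, and hence $w(O)\ge(1-\eps)k\Phi$.
\end{proof}

\section{Conclusion}

We have determined, for every number of passes, the asymptotically optimal streaming approximation ratio for non-negative submodular maximization subject to $k$-extendible and $k$-set system constraints. In both cases non-monotone submodular objectives are asymptotically no harder than linear ones. The two kinds of constraints, however, differ sharply: an $O(k)$-approximation takes $\Theta(\log k)$ passes for the first and $\Theta(\log(\rho/k))$ passes for the second. Our results do not give the exact ratio for submodular objectives when $k$ is small. They also leave open the leading constant for $k$-extendible systems whose rank is a fixed power of $k$.

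\begin{thebibliography}{99}\small

\bibitem{A26} V.~Aggarwal. Submodular maximization over $p$-systems in one random pass. arXiv:2612.12415, 2026.

\bibitem{BMKK14} A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi and A.~Krause. Streaming submodular maximization: Massive data summarization on the fly. In \emph{KDD}, 2014.

\bibitem{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.

\bibitem{BS18} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular function. In \emph{STOC}, 2018.

\bibitem{BFLS26} N.~Buchbinder, M.~Feldman, S.~Liu and S.~Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296, 2026.

\bibitem{BFNS14} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.

\bibitem{CK15} A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming: Matchings, matroids, and more. \emph{Mathematical Programming}, 154, 2015.

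\bibitem{CGQ15} C.~Chekuri, S.~Gupta and K.~Quanrud. Streaming algorithms for submodular function maximization. In \emph{ICALP}, 2015.

\bibitem{CS14} M.~Crouch and D.~M. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. In \emph{APPROX}, 2014.

\bibitem{CHTHLL22} S.~Cui, K.~Han, J.~Tang, H.~Huang, X.~Li and Z.~Li. Streaming algorithms for constrained submodular maximization. \emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 6(3), 2022.

\bibitem{ELMS11} L.~Epstein, A.~Levin, J.~Mestre and D.~Segev. Improved approximation guarantees for weighted matching in the semi-streaming model. \emph{SIAM J.\ Discrete Math.}, 25(3), 2011.

\bibitem{FH19} M.~Feldman and R.~Haba. Almost optimal semi-streaming maximization for $k$-extendible systems. arXiv:1906.04449, 2019.

\bibitem{FHK17} M.~Feldman, C.~Harshaw and A.~Karbasi. Greed is good: Near-optimal submodular maximization via greedy optimization. In \emph{COLT}, 2017.

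\bibitem{FHK23} M.~Feldman, C.~Harshaw and A.~Karbasi. How do you want your greedy: Simultaneous or repeated? \emph{JMLR}, 24, 2023. arXiv:2009.13998.

\bibitem{FNSZ22} M.~Feldman, A.~Norouzi-Fard, O.~Svensson and R.~Zenklusen. Submodular maximization subject to matroid intersection on the fly. arXiv:2204.05154, 2022.

\bibitem{HKFK20} R.~Haba, E.~Kazemi, M.~Feldman and A.~Karbasi. Streaming submodular maximization under a $k$-set system constraint. In \emph{ICML}, 2020. arXiv:2002.03352.

\bibitem{HTW20} C.-C. Huang, T.~Thiery and J.~Ward. Improved multi-pass streaming algorithms for submodular maximization with matroid constraints. In \emph{APPROX}, 2020. arXiv:2102.09679.

\bibitem{KUW88} R.~M. Karp, E.~Upfal and A.~Wigderson. The complexity of parallel search. \emph{J.\ Comput.\ Syst.\ Sci.}, 36(2), 1988.

\end{thebibliography}

\appendix

\section{Extended Versions of Our Algorithms}\label{app:extended}

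Both modifications below follow Appendix~C of~\cite{HKFK20}, which builds on~\cite{BMKK14}.

\paragraph{Without access to $\tau$.} During the first pass, let $M'$ be the largest value $f(u\mid\varnothing)$ seen so far, including the arriving element. Once $M'>0$, keep a separate run of the algorithm for every power of two $\tau\in(M',e^{\eps L}M']$. There are $O_\eps(\log\rho)$ such runs. The run of a value $\tau$ accepts nothing until an element with $f(u\mid\varnothing)\ge\tau e^{-\eps L}$ arrives. Thus the run of the power of two in $(M,2M]$ is created before it would accept any element, and it is never deleted. After the first pass we keep only this run.

\paragraph{Without access to $\rho$.} The ratio of Theorem~\ref{thm:ext} and the single-pass ratio $(1+O(\eps))k^2$ do not depend on $\rho$, and they can be achieved without knowing it. During the first pass, greedily maintain a base $G$ of the elements seen so far. After updating $G$ with an arriving element $u$, set $L$ to $L_u=b+\lceil2\eps^{-1}\ln(k|G|)\rceil$, and create the bins that this requires. The value of $L$ never decreases, does not depend on $\tau$, and stays fixed after the first pass. The previous paragraph therefore still applies.

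If $o$ is the $z$-th element of $\Opt$ to arrive, then $k|G|\ge z$ at that time, so $t_{L_o-b}\le\tau/z^2$. In the definition of $X$ in Theorem~\ref{thm:framework}, replace $t_{L-b}$ by $t_{L_o-b}$. The elements excluded by this threshold contribute at most $2\tau\le2\eps kA$, so part (a) holds. The proof of part (c) is unchanged. Every narrow window that contains $m_j(o)$, for $o\in X$, has level at most $L_o$, so its bin exists when $o$ arrives. Thus part (b) holds for narrow windows, which are the only windows used by Algorithm~\ref{alg:ext} and by Algorithm~\ref{alg:sys} with $p=1$. For the latter algorithm we take $h=L$, replace $\beta_0$ and $\beta$ by $k$, and replace~\eqref{eq:decay} by the trivial bound $1-(1-\lambda)^h\le1$.

\section{Lower Bounds for Memory Measured in Bits}\label{app:bits}

The lower bounds do not rely on the elements being stored explicitly. Suppose that the algorithm keeps an arbitrary state of $s\ge1$ bits between arrivals, and that it may write any element names in its queries and its output, at most $\Gamma$ names in total. The oracle tells it which of these names are invalid. Let the name of an element consist of its position and an independent uniformly random tag of $\nu=\lceil\log_2(3\Gamma\rho^2/\eps)\rceil$ bits. For polynomial time algorithms, names thus have $O(\log n)$ bits.

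An attempt to guess an unknown tag succeeds with conditional probability at most $1/(2^\nu-\Gamma)\le\eps/(2\Gamma\rho^2)$. So the ideal execution names an element before its first arrival with probability at most $\eps/\rho^2$. Apart from excluding this event, the proof of Lemma~\ref{lem:decoys} uses the model only to bound $|K_{j,B}|$, and a bound on the expectation suffices.

Fix all the depths and all the tags outside $B$. For each of the $2^s$ states, start the ideal execution from this state at the end of stage $(j,B)$. Run it until stage $(j+1,B)$ begins, or it terminates, or it has written $\Gamma$ names. This run learns about the tags of $B$ only by guessing. It therefore names $t$ different elements of $B$ with probability at most $\binom\Gamma t(2\Gamma)^{-t}\le2^{-t}$. A union bound over the states gives $\Pr[|K_{j,B}|\ge t]\le2^{s-t}$, and so $\mathbb{E}|K_{j,B}|\le s+1$. Hence Theorem~\ref{thm:lower} holds with ``bits'' in place of ``elements'', and with $1-O(\eps)$ in place of $1-\eps$ in part (c).

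\end{document}
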